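\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\VCR}{\ensuremath{\mathrm{VCR}_c}}
\newcommand{\ECR}{\ensuremath{\mathrm{ECR}_c}}
\newcommand{\gt}{\textsc{Grid Tiling}}
\newcommand{\problem}[3]{\begin{center}\framebox{\begin{minipage}{6in}
\textbf{#1}\\ \emph{Input}: #2\\ \emph{Question}: #3\end{minipage}}\end{center}}

\title{Hardness of Planar Directed Disjoint Paths with Congestion\\
for a Fixed Number of Terminals (and a Tight Bound for DAGs)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a directed graph $G$ and $k$ terminal pairs $(s_i,t_i)$, the disjoint paths problem with congestion $c$ asks for an $s_i\leadsto t_i$ path for each $i$ such that no vertex lies on more than $c$ of the paths. For $c=1$, planarity makes the problem tractable: Schrijver [SICOMP '94] solved it in $n^{O(k)}$ time on planar digraphs, and Cygan et al.\ [FOCS '13] showed that it is fixed-parameter tractable there. We show that neither result extends to any congestion $c\geq 2$.
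\begin{itemize}
\item Our main result is that for every $c\ge2$ the problem is NP-complete on planar digraphs with $k=9c$ terminal pairs. In particular, half-integral linkage is NP-complete on planar digraphs with $18$ pairs. Hardness for constant $k$ was known for general digraphs, by Bentert et al.\ [SODA '26].
\item On planar acyclic digraphs the problem is W[1]-hard for every $c\geq 2$. Under the Exponential Time Hypothesis (ETH) it has no $f(k)\cdot n^{o(k)}$ algorithm, which matches the known upper bound. Even without planarity, the previous lower bound was $f(k)\cdot n^{o(k/\log k)}$.
\end{itemize}
Both results hold for maximum degree three, and also when congestion is measured on edges. They give a negative answer to a question of Chitnis [SIDMA '23] on half-integral edge-disjoint paths. The second proof builds on a structure from the work of Chitnis, Feldmann, Hajiaghayi and Marx on planar Steiner problems: a monotone grid with marked crossings.
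\end{abstract}

\section{Introduction}

The \textsc{Disjoint Paths} problem is a basic routing problem: given a graph and $k$ terminal pairs, connect every pair by a path so that the paths are pairwise disjoint. In undirected graphs it is fixed-parameter tractable (FPT) in $k$ by the work of Robertson and Seymour~\cite{RS}. In directed graphs, Fortune, Hopcroft and Wyllie~\cite{FHW} proved it NP-complete already for $k=2$.

Two ways around this hardness have received much attention. One is to assume that the digraph is planar. The other is to let a bounded number of paths share a vertex or an edge. This paper studies their combination. For a fixed integer $c$, the problem is the following.

\problem{\textsc{Vertex-Congestion Routing} (\VCR)}
{A digraph $G$ and pairs of vertices $(s_1,t_1),\dots,(s_k,t_k)$}
{Are there paths $P_1,\dots,P_k$, where $P_i$ leads from $s_i$ to $t_i$, such that every vertex lies on at most $c$ of them?}

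In \textsc{Edge-Congestion Routing} (\ECR) the bound applies to edges instead. The case $c=2$ is called \emph{half-integral}. We review what is known about these problems and then state our results.

\subsection{Previous work}

For $c=1$, Schrijver~\cite{Sch94} solved the vertex version on planar digraphs in $n^{O(k)}$ time. Cygan, Marx, Pilipczuk and Pilipczuk~\cite{CMPP} improved this to an FPT algorithm. Schrijver~\cite{Sch19} also obtained polynomial time for fixed $k$ when only prescribed pairs of paths have to be disjoint. These results do not cover congestion $c\geq2$, because the usual reduction to $c=1$ makes $c$ copies of each vertex and destroys planarity.

For general digraphs and fixed $k$, Giannopoulou, Kawarabayashi, Kreutzer and Kwon~\cite{GKKK} gave a polynomial-time algorithm that either finds a half-integral solution or concludes that there are no disjoint paths. They conjectured that the half-integral problem itself is polynomial-time solvable for fixed $k$. Bentert, Cavallaro, Heindl, Kawarabayashi, Kreutzer and Schr\"oder~\cite{Bentert} refuted this by proving \VCR{} NP-complete on general digraphs for $k\ge 3c-1$.

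On directed acyclic graphs (DAGs), the algorithm of~\cite{FHW} solves both versions in $n^{O(k)}$ time. Slivkins~\cite{Slivkins} proved W[1]-hardness for $c=1$. Amiri, Kreutzer, Marx and Rabinovich~\cite{AKMR} proved it for every fixed $c$, and ruled out running time $f(k)\cdot n^{o(k/\log k)}$ under ETH. For edge-disjoint paths on planar DAGs, Chitnis~\cite{Chitnis} proved W[1]-hardness and a tight lower bound. His reduction needs $c=1$, and he asked whether the half-integral version is FPT on planar digraphs.

\subsection{Our results and techniques}

Our main result shows that on planar digraphs, allowing congestion turns a tractable problem into one that is hard for a constant number of pairs.

\begin{theorem}\label{thm:np}
For every fixed $c\geq2$, both \VCR{} and \ECR{} are NP-complete on planar digraphs of maximum degree three with $k=9c$ terminal pairs.
\end{theorem}

The main difficulty is that two routes can cross in a planar graph only at a vertex, where a path is free to change from one route to the other. We handle this with a structure that resembles one in the work of Chitnis, Feldmann, Hajiaghayi and Marx~\cite{CFHM} on \textsc{Strongly Connected Steiner Subgraph}. They show that in a minimal solution, an essential path of the in-arborescence and one of the out-arborescence visit their common parts in \emph{opposite orders}~\cite[Section~2.1]{CFHM}. A similar structure underlies the token game of Feldman and Ruhl~\cite{FR}. When two routes meet in opposite orders, changing routes can only take a path backwards.

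In~\cite{CFHM} this structure is used to bound treewidth. We use ours to build crossings. We send red paths from left to right and blue paths from right to left through a strip, and we let wires cross only if they have different colors. A path that changes wires is led back to a vertex whose capacity is exhausted. The strip therefore behaves like a program that operates on nine counters with values in $\{0,\dots,c\}$.

Two further ingredients are needed. The first is a subroutine that forces a counter to be either $0$ or $c$, so that a bundle of paths cannot avoid a choice by splitting. The second is memory. We draw the strip on a cylinder and use the back of the cylinder as a queue, whose first-in first-out order keeps the drawing planar. Each cell of the queue is guarded by two vertices that are either both saturated or both unreachable. This kind of guard, and the analysis that follows some paths from their sources and others from their sinks, go back to the switch of Fortune, Hopcroft and Wyllie~\cite{FHW}.

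Directed cycles are necessary for Theorem~\ref{thm:np}. One may still hope that on planar DAGs the $n^{O(k)}$ algorithm can be improved, perhaps by a square root in the exponent. Our second result rules this out.

\begin{theorem}\label{thm:dag}
For every fixed $c\geq 2$, both \VCR{} and \ECR{} are W[1]-hard parameterized by $k$ on planar DAGs of maximum degree three. Under ETH, neither can be solved on these graphs in $f(k)\cdot n^{o(k)}$ time for any computable function $f$.
\end{theorem}

Here we start from the reduction from \gt{} to \textsc{Directed Steiner Network} in~\cite[Section~7]{CFHM}, which was also adapted in~\cite{Chitnis}. In that reduction, edge weights force horizontal and vertical paths to run straight through a monotone grid, and two paths profit if they cross at a marked (``green'') vertex. We have no weights, and two single paths can cross anywhere. We therefore build a ring of six gadgets that forces a bundle of $c$ paths to stay together on one of $n$ lines. The bundle saturates its line, which can then be crossed only at a green vertex. The gadgets use two rails and filler paths, in the spirit of~\cite{Slivkins,AKMR}.

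\medskip\noindent\textbf{Remark:}
Throughout the paper $c\geq 2$ and all paths are simple. A \emph{routing} is a solution of \VCR. A vertex is \emph{saturated} if it lies on $c$ paths. An instance is \emph{nice} if it is embedded in the plane, its terminals are distinct vertices of degree one, and the incoming edges are consecutive around every vertex. Both reductions produce nice instances of \VCR. Appendix~\ref{app} converts these to instances of maximum degree three on which \VCR{} and \ECR{} have the same answer.

\subsection{Further related work}

M\"uller~\cite{Muller} and Naves~\cite{Naves} proved that edge-disjoint paths is NP-complete on planar digraphs with only two classes of parallel demands. In those results the number of paths grows with the input. For comparison, our construction gives hardness with two classes of constant size and uniform capacity $c\geq2$ (see the end of Section~\ref{sec:network}). In undirected planar graphs, congestion two allows a constant-factor approximation for the maximum number of routed pairs~\cite{SS}. We do not treat $c=1$, and we have not tried to optimize the number $9c$.

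\section{NP-hardness for routing with congestion in planar digraphs}\label{sec:np}

This section proves Theorem~\ref{thm:np}. We reduce from the following problem, which de Berg and Khosravi~\cite{dBK} proved NP-complete.

\problem{\textsc{Planar Monotone 3-SAT}}
{A CNF formula $\Phi$ whose clauses have at most three literals, either all positive or all negative, together with a crossing-free drawing. Variables are disjoint segments on the horizontal axis. Each clause is a horizontal segment joined to its variables by vertical \emph{legs}. Positive clauses lie above the axis and negative clauses below it.}
{Is $\Phi$ satisfiable?}

Section~\ref{sec:programs} introduces lane programs and states Lemma~\ref{lem:network}, which turns a program into a planar routing instance. Sections~\ref{sec:sub}--\ref{sec:np-hard} construct and analyze a program for $\Phi$. The proof of Lemma~\ref{lem:network} is deferred to Section~\ref{sec:network}.

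\subsection{Existence of networks for lane programs}\label{sec:programs}

A \emph{state} is a vector $(r_1,\dots,r_9)\in\{0,\dots,c\}^9$ with sum $3c+2$. We call $r_i$ the content of \emph{lane} $i$. A \emph{lane program} is a finite sequence of the following instructions, which act on a state and a queue of bits. Here $|i-j|=1$, and $\bar b$ denotes $1-b$.

\begin{center}
\begin{tabular}{lp{4.7in}}
$\op{move}(i,j)$ & Choose an integer $d\ge0$ and transfer $d$ units from lane $i$ to lane $j$, so that the result is a state.\\
$\op{zero}(i)$, $\op{full}(i)$ & Test that $r_i=0$, respectively that $r_i=c$.\\
$\op{leq}(i,j)$ & Test that $r_i\leq r_j$.\\
$\op{gate}(i,j)$ & Test that $r_j=0$ implies $r_i=0$.\\
$\op{write}$ & Defined only if $(r_1,r_2,r_3)=c\cdot(b,\bar b,b)$ for a bit $b$. Append $b$ to the queue and set $(r_1,r_2)=(0,c)$.\\
$\op{read}$ & Remove the first bit $b$ of the queue and test that $b=1$ implies $r_9=0$.
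\end{tabular}
\end{center}

A \emph{run} starts from any state and the empty queue, executes all instructions in order, and passes all tests.

\begin{definition}
A lane program is \textbf{well-formed} if
\begin{enumerate}
\item every prefix has at least as many writes as reads, with equality for the whole program, and
\item whenever a prefix is followed by a write, every run of that prefix ends in a state in which the write is defined.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:network}
Given a well-formed lane program $\Pi$, one can construct in polynomial time a nice instance with $9c$ terminal pairs that has a routing if and only if $\Pi$ has a run.
\end{lemma}

\subsection{Subroutines}\label{sec:sub}

We write $\op{eq}(i,j)$ for $\op{leq}(i,j);\op{leq}(j,i)$. For $i<j$, let $\op{mix}(i,j)$ consist of $64c$ rounds, each containing all $\op{move}$ instructions among lanes $i,\dots,j$.

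This subroutine can redistribute the contents of these lanes arbitrarily. Indeed, we can move single units to the previous lane until the lanes have the form $(c,\dots,c,x,0,\dots,0)$, which depends only on their sum. This takes at most $8(3c+2)\le 32c$ moves. Reversing such a sequence reaches any desired distribution.

Suppose one of two adjacent lanes is known to contain $0$, or is known to contain $c$. We can then \emph{exchange} the two lanes by mixing them and testing that the other lane now contains this constant.

A state is \emph{standard} if $r_1+r_2=r_3+r_4=c$. In a standard state, lanes $5,\dots,9$ contain $c+2$ units. The next claim uses the two surplus units to make an all-or-nothing choice.

\begin{claim}\label{clm:guess}
There is a subroutine $\op{guess}$ acting on lanes $5,\dots,9$ with the following property. Started in a standard state, each execution that passes its tests determines a bit $g$ such that at the end $r_5=cg$, and $r_9=0$ if and only if $g=1$. Both values of $g$ are possible.
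\end{claim}
\begin{proof}
We list four stages and the possible values of $(r_5,\dots,r_9)$ after each.
\begin{enumerate}
\item $\op{mix}(5,9);\op{full}(5);\op{zero}(6);\op{zero}(7);\op{eq}(8,9)$. The result is $(c,0,0,1,1)$.
\item $\op{mix}(5,8);\op{full}(6);\op{zero}(7)$. The result is $(g,c,0,\bar g,1)$ for a freely chosen bit $g$.
\item $\op{mix}(6,7);\op{gate}(6,5);\op{gate}(7,8)$. The result is $(1,c,0,0,1)$ if $g=1$, and $(0,0,c,1,1)$ if $g=0$.
\item $\op{mix}(5,6);\op{mix}(7,9);\op{leq}(6,7);\op{leq}(8,9)$.

If $g=1$, then $r_5+r_6=c+1$ and $r_7+r_8+r_9=1$. Thus $1\leq r_6\leq r_7\leq1$, and the result is $(c,1,1,0,0)$.

If $g=0$, then $r_5=r_6=0$ and $r_8+r_9\geq 2$, so $r_9\geq1$. The vector $(0,0,c,1,1)$ passes both tests.\qedhere
\end{enumerate}
\end{proof}

Consequently, after $\op{guess}$, a $\op{read}$ tests exactly that the removed bit is at most $g$.

\begin{claim}\label{clm:put}
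There are subroutines $\op{put}$ and $\overline{\op{put}}$ with the following property. Started in a standard state with $r_5=cg$ for a bit $g$, they append $g$ and $\bar g$ to the queue, respectively. They can always be completed, their write is always defined, and they end in a standard state with lanes $5,\dots,9$ unchanged.
\end{claim}
\begin{proof}
Let $\op{load}$ be $\op{mix}(3,4);\op{eq}(4,5)$. It sets $(r_3,r_4)=c\cdot(\bar g,g)$. Let $\op{shift}$ be $\op{mix}(1,2);\op{full}(1)$, followed by exchanges of the lanes $(2,3)$, $(3,4)$, $(1,2)$, $(2,3)$. It turns $(r_1,r_2,r_3,r_4)$ into $(r_3,r_4,c,0)$.

The subroutine $\overline{\op{put}}$ is $\op{load};\op{shift};\op{load};\op{write}$. Before the write, the first three lanes are $c\cdot(\bar g,g,\bar g)$, as required.

The subroutine $\op{put}$ is given by the following table, which shows $(r_1,\dots,r_5)/c$ after each line.
\[
\begin{array}{ll}
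\op{load};\op{mix}(1,2);\op{eq}(2,3) & (g,\bar g,\bar g,g,g)\\
\op{mix}(3,4);\op{full}(3) & (g,\bar g,1,0,g)\\
\text{exchange }(4,5),\text{ then }(3,4)\qquad & (g,\bar g,g,1,0)\\
\op{write} & (0,1,g,1,0)\\
\text{exchange }(3,4),\text{ then }(4,5) & (0,1,1,0,g)
\end{array}
\]
Each line has exactly the outcome shown.
\end{proof}

\begin{lemma}\label{lem:ops}
Each of the following queue operations is implemented by a subroutine that leads from any standard state to a standard state and whose writes are always defined. The possible outcomes are exactly those described.
\begin{itemize}
\item $\op{FAN}(p,q)$: choose a bit $g$, remove $p$ bits, test that each is at most $g$, and append $q$ copies of $g$.
\item $\op{PAIR}$: choose a bit $g$ and append $\bar g,g$.
\item $\op{ZERO}$: remove a bit and test that it is $0$.
\item $\op{AND}$: remove two bits $b_1,b_2$ and append any bit $z\geq b_1b_2$.
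\end{itemize}
\end{lemma}
\begin{proof}
For $\op{FAN}(p,q)$ use $\op{guess}$, then $p$ reads, then $q$ copies of $\op{put}$. For $\op{PAIR}$ use $\op{guess};\overline{\op{put}};\op{put}$. For $\op{ZERO}$ use $\op{guess};\op{read};\op{zero}(5)$.

The subroutine for $\op{AND}$ begins with
\[
\op{guess};\op{read};\op{load};\op{shift};\quad
\op{guess};\op{read};\op{load};\quad\op{guess}.
\]
This chooses bits $x\geq b_1$, $y\geq b_2$ and $z$, and gives $(r_1,\dots,r_5)=c\cdot(\bar x,x,\bar y,y,z)$. It continues with
\[
\op{mix}(2,3);\op{gate}(2,3);\op{mix}(3,4);\op{leq}(4,5).
\]
We check that these tests can be passed if and only if $z\geq xy$. Suppose $x=y=1$. Then $r_2+r_3=c$, so the gate forces $r_3\geq1$. Hence $r_3+r_4\geq c+1$, so $r_4\geq1$ after the second mix, and therefore $z=1$.

Conversely, if $y=0$ we move nothing. If $y=1$ and $x=0$ we empty lane $4$ into lane $3$. If $x=y=z=1$ we empty lane $2$ into lane $3$. In each case both tests are passed.

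Finally, $\op{mix}(1,4);\op{full}(1);\op{zero}(2)$ restores a standard state, and $\op{put}$ appends $z$.
\end{proof}

\subsection{Construction of the program}

The length of the queue after each instruction does not depend on the run. We may therefore view the queue as a row of \emph{cells} and apply an operation of Lemma~\ref{lem:ops} at any position of the row. To do so, apply $\op{FAN}(1,1)$ to each cell before that position, then the operation, and then $\op{FAN}(1,1)$ to each remaining old cell. This preserves the order of the cells and has the following property.
\begin{equation}\label{eq:monotone}
\text{The bits in the other cells cannot decrease, and they can all be kept unchanged.}
\end{equation}
To \emph{check} a set of consecutive cells, we combine them into one cell by $\op{AND}$ operations and then apply $\op{ZERO}$. This removes the cells, and it can be passed if and only if one of them contains $0$.

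Order the positive clauses by increasing distance from the axis. The legs of each clause are then consecutive among its own legs and those of later clauses, since a leg of a later clause between them would hit its segment. The same holds for the negative clauses.

Number the positive legs $1,\dots,m$ from left to right. The program $\Pi_\Phi$ has five phases.
\begin{enumerate}
\item Reach a standard state by $\op{mix}(1,9);\op{full}(1);\op{zero}(2);\op{full}(3);\op{zero}(4)$.
\item Apply $\op{PAIR}$ in the middle of the row $m$ times. Name the resulting cells $A_m,\dots,A_1,B_1,\dots,B_m$. The cells $A_\ell$ and $B_\ell$ were created together, with complementary bits.
\item For each positive clause, in the above order, check the cells $A_\ell$ of its legs. Afterwards the row is $B_1,\dots,B_m$.
\item Go through the variables from left to right. For a variable $v$ with $p$ positive and $q$ negative legs, apply $\op{FAN}(p,q)$ to replace the cells of its positive legs by one cell for each of its negative legs. Let $g_v$ be the bit chosen by this operation. Afterwards the row lists the negative legs from left to right.
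\item For each negative clause, in the above order, check the cells of its legs.
\end{enumerate}
The queue ends empty, so $\Pi_\Phi$ is well-formed by Lemma~\ref{lem:ops}. Its length is polynomial in the size of $\Phi$.

\subsection{$\Phi$ is satisfiable $\Rightarrow$ $\Pi_\Phi$ has a run}

\begin{lemma}\label{lem:np-easy}
If $\Phi$ is satisfiable, then $\Pi_\Phi$ has a run.
\end{lemma}
\begin{proof}
Fix a satisfying assignment. Put the value of the variable of leg $\ell$ in $B_\ell$, and its complement in $A_\ell$. Let $g_v$ be the value of $v$, and never increase a bit. Each clause has a true literal. The cell that is checked for this literal contains $0$, so every check can be passed.
\end{proof}

\subsection{$\Pi_\Phi$ has a run $\Rightarrow$ $\Phi$ is satisfiable}\label{sec:np-hard}

\begin{lemma}\label{lem:np-hard}
If $\Pi_\Phi$ has a run, then the assignment $v\mapsto g_v$ satisfies $\Phi$.
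\end{lemma}
\begin{proof}
Each positive clause has a leg $\ell$ such that $A_\ell$ contains $0$ when it is checked. By~\eqref{eq:monotone}, $A_\ell$ was created with $0$. Thus $B_\ell$ was created with $1$ and still contains $1$ in Phase~4. This forces $g_v=1$ for the variable $v$ of that leg.

Each negative clause has a leg whose cell contains $0$ when it is checked. By~\eqref{eq:monotone} this cell was created with $0$, so $g_v=0$ for its variable $v$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:np}}

\noindent\textbf{Theorem~\ref{thm:np}.} \emph{For every fixed $c\geq2$, both \VCR{} and \ECR{} are NP-complete on planar digraphs of maximum degree three with $k=9c$ terminal pairs.}

\begin{proof}
Both problems are in NP. By Lemmas~\ref{lem:np-easy} and~\ref{lem:np-hard}, $\Phi$ is satisfiable if and only if $\Pi_\Phi$ has a run. Lemma~\ref{lem:network} turns $\Pi_\Phi$ into an equivalent nice instance with $9c$ pairs. Lemma~\ref{lem:subcubic} then gives an equivalent planar instance of maximum degree three for each of the two problems.
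\end{proof}

\section{Proof of Lemma~\ref{lem:network}: constructing the network}\label{sec:network}

Add $\op{mix}(1,9)$ at the beginning and at the end of $\Pi$. This affects neither well-formedness nor the existence of a run. If there is a run, there is now one that starts and ends in the state
\[
r^*=(c,0,c,0,c,0,0,1,1).
\]

The network has \emph{columns} $0,\dots,T$ from left to right. Column $\tau$ consists of the \emph{lane vertices} $v_1^\tau,\dots,v_9^\tau$ from top to bottom. The part between two consecutive columns is a \emph{layer}.

For each lane $i$ we create $r_i^*$ \emph{red} terminal pairs. Each has a new source with an edge to $v_i^0$ and a new sink with an edge from $v_i^T$. We also create $c-r^*_i$ \emph{blue} pairs. Each has a new source with an edge to $v_i^T$ and a new sink with an edge from $v_i^0$. There are $9c$ pairs in total, and a path has the color of its pair. The intention is that a lane with content $r_i$ carries $r_i$ red paths and $c-r_i$ blue paths.

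\subsection{Wires and their crossings}

A \emph{wire} of a layer joins a vertex of the left column, its \emph{left end}, to a vertex of the right column, its \emph{right end}. Red wires are directed from left to right, and blue wires from right to left. A wire that meets no other wire in its interior is a single edge.

An \emph{$(a,b)$-crossing} of a red and a blue wire is built as follows. Near the crossing point, the red wire consists of $a$ parallel strands and the blue wire of $b$ parallel strands. If a wire has more than one strand, its strands branch from one new vertex and rejoin in another. Each red strand crosses each blue strand in a new vertex.

An \emph{$(a,b)$-contact} consists of two $(a,b)$-crossings in a row, so that the wires end in their original vertical order. Since the wires have opposite directions, they visit these two crossings in opposite orders.

We use three types. Suppose the red wire carries $\rho\leq c$ paths and the blue wire $\sigma\le c$ paths. On a wire with $c$ strands, we send at most one path along each strand. The congestion is then at most $c$ in the following cases:
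\begin{equation}\label{eq:loads}
\text{type }(c,c):\ \text{always};\qquad
\text{type }(1,1):\ \rho+\sigma\leq c;\qquad
\text{type }(c,1):\ \rho=0\text{ or }\sigma<c.
\end{equation}
The first case uses $c\geq 2$.

\subsection{Different types of layers}

By default, each lane of a layer has one red and one blue \emph{straight} wire between its two lane vertices, and no wires meet. Each instruction other than $\op{write}$ gets one layer, modified as follows.
\begin{itemize}
\item $\op{move}(i,j)$: Add a red \emph{diagonal} wire with left end in lane $i$ and right end in lane $j$. Add a blue diagonal wire with left end in lane $j$ and right end in lane $i$. The diagonals have a $(c,c)$-crossing. At each of their four ends, the straight wire of the same color is drawn next to the diagonal. To allow this, the two straight wires of lane $i$ have a $(c,c)$-crossing, and so do those of lane $j$.
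\item $\op{zero}(i)$ and $\op{full}(i)$: Delete the red, respectively the blue, wire of lane $i$.
\item $\op{leq}(i,j)$ and $\op{gate}(i,j)$: Draw the red wire of lane $i$ next to the blue wire of lane $j$. Give them a $(1,1)$-contact, respectively a $(c,1)$-contact.
\item $\op{read}$: Draw the red wire of lane $9$ lowest. We call it the \emph{read wire}.
\end{itemize}
A $\op{write}$ gets a \emph{block} of five layers:
\begin{enumerate}
\item $\op{move}(2,1)$ without the straight blue wire of lane $1$;
\item $\op{move}(1,2)$;
\item $\op{leq}(3,2)$;
\item $\op{leq}(2,3)$;
\item $\op{move}(1,2)$ without the straight red wire of lane $1$.
\end{enumerate}
In the first and the last of these, the remaining straight wire of lane $1$ is topmost and has no crossing.

Between every two consecutive layers defined so far, also inside blocks, we insert an \emph{idle} layer. It has only straight wires. The two wires of a lane may have a $(c,c)$-crossing, as specified in Section~\ref{sec:embedding}.

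Finally, we connect the $j$-th write to the $j$-th read, for every $j$. Suppose the first and last layers of the block begin at columns $\alpha$ and $\gamma$, and the layer of the read begins at column $\delta$. By well-formedness, $\delta>\gamma+1$. We add a \emph{port} of three vertices $u,u',u''$ and lead three wires through it:
\begin{equation}\label{eq:port}
\begin{aligned}
&v_1^\alpha\to u\to v_1^{\alpha+1} &&\text{(topmost wire of the first layer, red)},\\
&v_1^{\gamma+1}\to u''\to u'\to v_1^{\gamma} &&\text{(topmost wire of the last layer, blue)},\\
&v_9^\delta\to u\to u'\to u''\to v_9^{\delta+1} &&\text{(read wire, red)}.
\end{aligned}
\end{equation}
These three wires have no other inner vertices. Every other wire shares inner vertices with at most one wire, which lies in the same layer and has the opposite color. The network has $O(c^2)$ vertices per layer and can be built in polynomial time.

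\subsection{The instance is nice}\label{sec:embedding}

Draw the layers in a strip on the front of a cylinder, with the lanes parallel to its axis. The back of the cylinder is a second strip, which joins the bottom side of the first to its top side.

A read wire leaves the bottom side and passes over the back to the beginning of its block. It touches the topmost red wire at $u$ and runs along the top side to the last layer of the block. There it crosses the topmost blue wire at $u'$ and crosses back at $u''$. It then returns over the back.

The reads occur in the same left-to-right order as their blocks. The curves on the back therefore have their ends in the same order on both sides, and can be drawn disjointly. Hence the network is planar.

The incoming edges are consecutive at every crossing vertex and at every vertex where strands branch or rejoin. The same holds at $u$, where two wires of the same direction touch.

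Now consider a lane vertex. On its left, red wires enter and blue wires leave. On its right, blue wires enter and red wires leave. One of its sides belongs to a non-idle layer, and there the wires of each color are consecutive. On the other side we put the two colors in the opposite vertical order, which makes the incoming edges consecutive. In columns $0$ and $T$ we achieve this by ordering the terminals. In an idle layer we let the two wires of a lane cross exactly when the orders required at their two ends differ.

\subsection{$\Pi$ has a run $\Rightarrow$ there is a routing}

Take a run that starts and ends in $r^*$. A write of the bit $b$ is expanded into the five layers of its block as follows, where we show $(r_1,r_2)$ and have $r_3=cb$ throughout:
\begin{align*}
b=1:&\quad (c,0)\to(c,0)\to(0,c)\to(0,c)\to(0,c)\to(0,c),\\
b=0:&\quad (0,c)\to(c,0)\to(c,0)\to(c,0)\to(c,0)\to(0,c).
\end{align*}
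Every column now has a state. In each column, number the $3c+2$ red units from top to bottom, with $r_i$ of them in lane $i$. Number the $6c-2$ blue units likewise, with $c-r_i$ of them in lane $i$. The $j$-th path of a color follows the $j$-th unit of that color.

A transfer of $d$ units sends $d$ paths along each diagonal, and all other paths use straight wires. No deleted wire is needed. Each path has the same lane in columns $0$ and $T$, so we can assign it its own terminal pair.

Every lane vertex lies on $c$ paths. Since the run passes all tests, \eqref{eq:loads} applies to every crossing and contact. Finally, consider a port. If $b=0$, the first two wires in~\eqref{eq:port} are unused. If $b=1$, the third is unused, because the read forces $r_9=0$. In both cases each port vertex lies on at most $c$ paths.

\subsection{There is a routing $\Rightarrow$ $\Pi$ has a run}\label{sec:sound}

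Fix a routing. We \emph{trace} each red path from its source to its sink. We trace each blue path backwards, from its sink to its source. Every traced path thus starts at column $0$ and ends at column $T$.

\begin{definition}
Column $\tau$ is \textbf{settled} if every traced path visits the columns $0,1,\dots,\tau$ in this order.
\end{definition}

Column $0$ is settled. There are $9c$ paths, and a column has total capacity $9c$. Hence, if column $\tau$ is settled, each path contains exactly one vertex of each column up to $\tau$, and all these vertices are saturated. In particular:
\begin{equation}\label{eq:noreturn}
\text{After leaving a settled column $\tau$, a traced path avoids the columns $0,\dots,\tau$.}
\end{equation}
The \emph{state} of a settled column is given by the numbers $r_i$ of red paths through its vertices.

For a settled column $\tau<T$, the \emph{step} of a traced path is its part from column $\tau$ to the next lane vertex. A step is \emph{regular} if it enters a wire of its own color at the left end and finishes at the right end of that wire.

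\begin{claim}\label{clm:step}
A step from a settled column is regular, except possibly if it enters a port in one of the following ways, in the notation of~\eqref{eq:port}:
\begin{itemize}
\item it is red and starts at $v_1^\alpha$ or $v_1^{\gamma+1}$;
\item it is blue and starts at $v_1^{\alpha+1}$ or $v_1^{\gamma}$.
\end{itemize}
\end{claim}
\begin{proof}
Consider a red step from column $\tau$ that enters no port. It cannot visit a terminal. It therefore stays within one wire, or within a red and a blue wire of one layer that meet. By~\eqref{eq:noreturn}, this layer lies to the right of column $\tau$, so the step enters the red wire at its left end. By the edge directions, it finishes at the right end of the red wire or at the left end of the blue wire. The latter is excluded by~\eqref{eq:noreturn}. The argument for blue steps is symmetric.

By~\eqref{eq:port}, there are two ways to enter a port besides those in the claim. A red step from $v_9^\delta$ must finish at $v_9^{\delta+1}$ by~\eqref{eq:noreturn}, so it is regular. A blue step from $v_9^{\delta+1}$ into the port could not finish in a later column, so it does not occur.
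\end{proof}

\begin{claim}\label{clm:layer}
Suppose column $\tau$ is settled and all steps from it are regular. Then column $\tau+1$ is settled. If the layer between them is a $\op{move}$ layer, the state changes by a transfer that this instruction allows. Otherwise the state is unchanged. If the layer belongs to a $\op{zero}$, $\op{full}$, $\op{leq}$ or $\op{gate}$ test, then the state passes this test.
\end{claim}
\begin{proof}
Only the last two tests need an argument. In $\op{leq}(i,j)$, the leftmost vertex of the contact lies on the $r_i$ red steps from lane $i$ and on the $c-r_j$ blue steps from lane $j$. Hence $r_i\leq r_j$.

In $\op{gate}(i,j)$, suppose $r_j=0$, so that $c$ blue steps enter the first crossing. A blue step that leaves its wire inside this crossing is traced along a red strand to the branching vertex, and from there to $v_i^\tau$. This contradicts~\eqref{eq:noreturn}. So the blue steps saturate all $c$ crossing vertices. Every red step from lane $i$ needs one of them, and hence $r_i=0$.
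\end{proof}

It remains to exclude the exceptional steps of Claim~\ref{clm:step}. These would let a path escape along a read wire.

\begin{claim}\label{clm:write}
Suppose the first column $\alpha$ of a block is settled and has $(r_1,r_2,r_3)=c\cdot(b,\bar b,b)$. Then its last column $\gamma+1$ is settled and has $(r_1,r_2)=(0,c)$, with the other lanes unchanged. All steps from the columns $\alpha,\dots,\gamma+1$ are regular. If $b=1$, then $u$ is saturated by steps from column $\alpha$.
\end{claim}
\begin{proof}
We first show that if $b=1$, then $u$ is saturated by red paths and $u'$ by blue paths. By Claim~\ref{clm:step}, the $c$ red steps from $v_1^\alpha$ all begin with the edge to $u$, since there is no other red wire with this left end. So they saturate $u$.

Let $\beta$ be the column where the layer $\op{leq}(3,2)$ begins, and let $z$ be the leftmost vertex of its contact. Let $X$ consist of $v_3^{\alpha+1},\dots,v_3^\beta$ and the inner vertices of the wires that have one of these as their right end. Every edge leaving $X$ ends in $v_3^\alpha$ or $z$. The $c$ red steps from $v_3^\alpha$ are regular, so their paths enter $X$. These paths cannot return to $v_3^\alpha$, and therefore they saturate $z$.

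Let $Y$ consist of the lane vertices
\[
v_1^{\alpha+1},\dots,v_1^\gamma\qquad\text{and}\qquad v_2^{\alpha+1},\dots,v_2^\beta,
\]
together with all inner vertices, other than $u$, of the wires that have one of these as their right end. Apart from $u$, these wires share inner vertices only with each other. Their left ends lie in $Y$ or in column $\alpha$. Exactly two further blue wires have their left end in $Y$. One enters $v_2^\beta$ from $z$, and the other enters $v_1^\gamma$ from $u'$. Thus every edge entering $Y$ starts in column $\alpha$ or in $\{u,z,u'\}$.

The $c$ blue steps from $v_2^\alpha$ are regular, so their traced paths enter $Y$. Each later leaves $Y$ backwards along an entering edge. Column $\alpha$ is excluded by~\eqref{eq:noreturn}, and $u$ and $z$ are saturated by red paths. So all $c$ of these blue paths contain $u'$.

Now let $b$ be arbitrary. We apply Claims~\ref{clm:step} and~\ref{clm:layer} to the columns of the block from left to right. Along the way, $r_1+r_2=c$ and the other lanes stay unchanged. We meet the four exceptional vertices in the following order.
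\begin{itemize}
\item \underline{Red steps from $v_1^\alpha$}: If $b=0$, there are none. If $b=1$, they go to $u$ and cannot continue to $u'$, so they are regular.
\item \underline{Blue steps from $v_1^{\alpha+1}$}: Only red wires have this vertex as their right end. Hence $r_1=c$ here, and there are no such steps.
\item \underline{Blue steps from $v_1^{\gamma}$}: If $b=0$, the test $\op{leq}(2,3)$ has forced $r_2=0$. Hence $r_1=c$, and there are no such steps. If $b=1$, they go to $u'$ and cannot continue to $u$. They pass through $u''$ to $v_1^{\gamma+1}$, so they are regular.
\item \underline{Red steps from $v_1^{\gamma+1}$}: Only blue wires have this vertex as their right end. Hence $(r_1,r_2)=(0,c)$ here, and there are no such steps.\qedhere
\end{itemize}
\end{proof}

We can now show, by induction over the instructions, that all columns are settled and that their states form a run. The exceptional vertices of Claim~\ref{clm:step} all lie in blocks, so Claim~\ref{clm:layer} applies to every layer outside the blocks. When we reach a block, the states so far form a run of a prefix of $\Pi$. By well-formedness, Claim~\ref{clm:write} applies, and the block acts as a write.

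Finally, consider a read that removes the bit $1$. The vertex $u$ of its port was saturated by earlier steps, and a simple path cannot visit $u$ again. Every red step from $v_9^\delta$ is regular and would use $u$. So $r_9=0$, and the test is passed. This proves Lemma~\ref{lem:network}.\qed

\medskip\noindent\textbf{Remark:}
Section~\ref{sec:sound} uses only the numbers of red and blue paths and the sides on which they start and end. After applying Lemma~\ref{lem:subcubic}, we may therefore join the terminals at the two ends of the cylinder to new vertices $s$ and $t$. It follows that, in a planar digraph, it is NP-complete to decide whether there are $3c+2$ paths from $s$ to $t$ and $6c-2$ paths from $t$ to $s$ that use each edge at most $c$ times.

\section{W[1]-hardness for routing with congestion in planar DAGs}\label{sec:dag}

This section proves Theorem~\ref{thm:dag}. We reduce from the following problem of Marx~\cite{Marx}.

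\problem{$k\times k$ \gt}
{Integers $k,n$ and sets $S_{i,j}\subseteq[n]\times[n]$ for $i,j\in[k]$}
{Are there $x_1,\dots,x_k,y_1,\dots,y_k\in[n]$ with $(x_i,y_j)\in S_{i,j}$ for all $i,j\in[k]$?}

This problem is W[1]-hard parameterized by $k$. Under ETH it has no $f(k)\cdot n^{o(k)}$ algorithm for any computable function $f$~\cite[Theorem~14.28]{book}. We first state the properties of our gadgets, and construct them in Section~\ref{sec:emitter}.

\subsection{Existence of emitters and collectors}

Let $h\in\{1,c\}$. An \emph{$h$-emitter} is a plane DAG with \emph{west exits} $w_1,\dots,w_n$ on its left side and \emph{east exits} $e_1,\dots,e_n$ on its right side, both numbered from top to bottom. It contains the sources of one \emph{westbound} path and $h$ \emph{eastbound} paths. It also contains both terminals of $2c-1-h$ \emph{filler} paths. No edge enters it from outside, and edges leave it only at its exits.

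\begin{lemma}\label{lem:emitter}
One can construct in polynomial time an $h$-emitter with $O(cn)$ vertices, in which the incoming edges are consecutive around every vertex, such that the following hold.
\begin{enumerate}
\item For every $t\in[n]$, its paths can be routed with congestion $c$ so that the westbound path leaves at $w_t$ and all eastbound paths leave at $e_t$.
\item Suppose that in a routing the westbound path leaves at $w_t$ and all eastbound paths leave at east exits. Then each of these east exits has index at least $t$.
\end{enumerate}
\end{lemma}

An \emph{$h$-collector} is obtained by rotating an $h$-emitter by $180^\circ$, reversing its edges, and interchanging sources and sinks. It has $n$ west and $n$ east \emph{entries}, which we number from top to bottom again. It receives $h$ paths from the west and one from the east, and no edge leaves it. By Lemma~\ref{lem:emitter}, all these paths can enter at any common index. Moreover, if the single path enters at east index $t$, then the $h$ paths enter at west indices at most $t$.

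Both gadgets therefore enforce the same rule: \emph{every west index in use is at most every east index in use.}

\subsection{Construction of the routing instance}

\textbf{Auxiliary sets.} Define $Z_{i,j}\subseteq[n]\times[n]$ for $i\in[3k]$ and $j\in[2k]$ as follows. For $i,j\in[k]$, let
\begin{align*}
Z_{k+i,\,j}&=S_{i,j},\\
Z_{j,\,j}=Z_{2k+j,\,j}&=\{(x,x):x\in[n]\},\\
Z_{j,\,k+j}=Z_{2k+j,\,k+j}&=\{(x,n+1-x):x\in[n]\}.
\end{align*}
All other sets are $[n]\times[n]$.

\medskip\noindent\textbf{The grid.} Take a grid with horizontal lines directed to the right and vertical lines directed downwards. From top to bottom, it has for each $i\in[3k]$ the \emph{main lines} $H_i^1,\dots,H_i^n$, followed by the \emph{control lines} $R_i^1,\dots,R_i^n$. From left to right, it has for each $j\in[2k]$ the vertical lines $V_j^1,\dots,V_j^n$. Give every line an extra first and last vertex, and subdivide all horizontal edges.

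The crossing of $H_i^x$ and $V_j^y$ is \emph{green} if $(x,y)\in Z_{i,j}$. We replace each green crossing by two vertices, through which the vertical line passes one after the other. Both get an edge from the left neighbor and an edge to the right neighbor. We regard both as lying on $H_i^x$ and on $V_j^y$.

For each $j\in[2k]$ there is a terminal pair for a \emph{vertical path}. Its source leads to a new vertex with edges to the first vertices of $V_j^1,\dots,V_j^n$. Its sink is attached to their last vertices in the same way.

\medskip\noindent\textbf{The rings.} For each $i\in[3k]$ we add three emitters $E_1,E_2,E_3$ and three collectors $C_1,C_2,C_3$, placed as in Figure~\ref{fig:dag}. The gadgets $E_1$ and $C_1$ have $h=c$, and the others have $h=1$. For each $t\in[n]$ we make the following connections.
\begin{center}
\begin{tabular}{llll}
From & Via & To & Paths\\\hline
east exit $t$ of $E_1$ & $H_i^t$ & west entry $t$ of $C_1$ & $c$ (the \emph{bundle})\\
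west exit $t$ of $E_1$ & an edge & west entry $n+1-t$ of $C_2$ & $1$\\
west exit $t$ of $E_2$ & an edge & east entry $t$ of $C_2$ & $1$\\
east exit $t$ of $E_2$ & $R_i^t$ & west entry $t$ of $C_3$ & $1$\\
west exit $t$ of $E_3$ & an edge & east entry $t$ of $C_3$ & $1$\\
east exit $t$ of $E_3$ & an edge & east entry $n+1-t$ of $C_1$ & $1$
\end{tabular}
\end{center}
Each row of the table also pairs the corresponding sources in the emitter with the corresponding sinks in the collector. The last column gives the number of these pairs.

The edges in the second and sixth rows form nested turns outside the grid, so the graph is planar. The incoming edges are consecutive around every vertex, so the instance is nice. It is acyclic because each part is acyclic, no edge enters an emitter, and no edge leaves a collector. Each ring has $11c-5$ terminal pairs, including the fillers. In total there are at most $33ck$ pairs and $O(k^2n^2+ckn)$ vertices.

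\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,scale=0.8,every node/.style={font=\small},
 g/.style={draw,minimum size=7mm}]
\node[g] (E1) at (1.7,0) {$E_1$};
\node[g] (C1) at (7.1,0) {$C_1$};
\node[g] (C2) at (0,-2) {$C_2$};
\node[g] (E2) at (1.7,-2) {$E_2$};
\node[g] (C3) at (7.1,-2) {$C_3$};
\node[g] (E3) at (8.8,-2) {$E_3$};
\draw[->,very thick] (E1) -- node[above]{main} (C1);
\draw[->] (E2) -- node[above]{control} (C3);
\draw[->] (E2) -- (C2);
\draw[->] (E3) -- (C3);
\draw[->,rounded corners] (E1) -- (-1.1,0) -- (-1.1,-2) -- (C2);
\draw[->,rounded corners] (E3) -- (9.9,-2) -- (9.9,0) -- (C1);
\draw[->,dashed] (3.1,0.8) -- (3.1,-2.8);
\draw[->,dashed] (5.7,0.8) -- (5.7,-2.8);
\begin{scope}[shift={(13.6,0.7)}]
\node (b0) at (0,0) {$b_0$};
\node (a0) at (2.4,0) {$a_0$};
\node (q) at (-0.7,-1.1) {$q_1$};
\node (p) at (0.7,-1.1) {$p_1$};
\node (w) at (-2.1,-1.1) {$w_1$};
\node (b1) at (0,-2.2) {$b_1$};
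\node (a1) at (2.4,-2.2) {$a_1$};
\node (b2) at (0,-3.4) {$b_2$};
\node (a2) at (2.4,-3.4) {$a_2$};
\node (e) at (3.9,-2.8) {$e_1$};
\foreach \x/\y in {b0/p,b0/q,p/b1,q/b1,a0/p,p/q,q/w,a0/a1,a1/a2,b1/b2,b1/a1,b2/a2,a1/e,a2/e}
  \draw[->] (\x) -- (\y);
\end{scope}
\end{tikzpicture}
\caption{Left: a ring. Each arrow stands for $n$ parallel connections, and the dashed arrows are vertical lines of the grid. Right: the first stage of an emitter for $c=2$.}
\label{fig:dag}
\end{figure}

\subsection{\gt{} has a solution $\Rightarrow$ there is a routing}

\begin{lemma}\label{lem:dag-easy}
If the \gt{} instance has a solution, then the constructed instance has a routing.
\end{lemma}
\begin{proof}
Given a solution $(x_i),(y_j)$, set
\[
\xi_{k+i}=x_i,\qquad \xi_j=\xi_{2k+j}=\eta_j=y_j,\qquad \eta_{k+j}=n+1-y_j\qquad(i,j\in[k]).
\]
Then $(\xi_i,\eta_j)\in Z_{i,j}$ for all $i\in[3k]$ and $j\in[2k]$.

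Send the $j$-th vertical path along $V_j^{\eta_j}$. In ring $i$, apply Lemma~\ref{lem:emitter}(1) with index $\xi_i$ in $E_1$ and $C_1$, and with index $n+1-\xi_i$ in the other four gadgets. The bundle follows $H_i^{\xi_i}$, and the path from $E_2$ to $C_3$ follows $R_i^{n+1-\xi_i}$.

At each green crossing on its line, the bundle sends $c-1$ paths through one vertex and one path through the other. Vertical paths meet bundles only at green crossings, where the two loads are $c$ and $2$. Every other vertex shared by a horizontal and a vertical path has load $2\leq c$.
\end{proof}

\subsection{There is a routing $\Rightarrow$ \gt{} has a solution}

\begin{claim}\label{clm:bundle}
In every routing and for every $i\in[3k]$, there is an index $\xi_i$ such that all $c$ paths of the $i$-th bundle follow the line $H_i^{\xi_i}$ from its first to its last vertex.
\end{claim}
\begin{proof}
No path can enter an emitter or leave a collector, and $C_2$ cannot be reached from the grid. So every path in the table leaves its emitter and enters its collector on the sides listed there. Hence Lemma~\ref{lem:emitter}(2) applies to all six gadgets.

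Let $t$ be the west index used in $E_1$, and let $t'$ be the east index used in $C_1$. The west index of $C_2$ is then $n+1-t$, and the east index of $E_3$ is $n+1-t'$. Go from left to right through $C_2$, $E_2$, the control lines, $C_3$ and $E_3$. The index in use does not decrease across a gadget. It does not decrease in the grid either, because no grid edge leads upwards. Therefore $n+1-t\leq n+1-t'$, that is, $t'\leq t$.

Each bundle path leaves $E_1$ at an index at least $t$ and enters $C_1$ at an index at most $t'$. It never moves upwards, so it stays on $H_i^t$.
\end{proof}

\begin{lemma}\label{lem:dag-hard}
If the constructed instance has a routing, then the \gt{} instance has a solution.
\end{lemma}
\begin{proof}
The $j$-th vertical path enters no gadget. It moves only down and to the right, so it stays between $V_j^1$ and $V_j^n$ and meets every horizontal line. Suppose it arrives at $H_i^{\xi_i}$ along $V_j^{\eta_{i,j}}$. Then $\eta_{1,j}\leq\dots\leq\eta_{3k,j}$.

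By Claim~\ref{clm:bundle}, every non-green crossing on $H_i^{\xi_i}$ is saturated by the bundle. Hence $(\xi_i,\eta_{i,j})\in Z_{i,j}$. For $j\in[k]$, the vertical paths $j$ and $k+j$ now give
\[
\xi_j=\eta_{j,j}\leq\eta_{2k+j,j}=\xi_{2k+j}
\qquad\text{and}\qquad
n+1-\xi_j\leq n+1-\xi_{2k+j}.
\]
So $\xi_j=\xi_{2k+j}$, and $\eta_{i,j}=\xi_j$ whenever $j\leq i\leq 2k+j$. In particular, $(\xi_{k+i},\xi_j)\in Z_{k+i,j}=S_{i,j}$ for all $i,j\in[k]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dag}}

\noindent\textbf{Theorem~\ref{thm:dag}.} \emph{For every fixed $c\geq 2$, both \VCR{} and \ECR{} are W[1]-hard parameterized by $k$ on planar DAGs of maximum degree three. Under ETH, neither can be solved on these graphs in $f(k)\cdot n^{o(k)}$ time for any computable function $f$.}

\begin{proof}
Lemmas~\ref{lem:dag-easy}, \ref{lem:dag-hard} and~\ref{lem:subcubic} give a polynomial-time reduction from $k\times k$ \gt{} to both problems on planar DAGs of maximum degree three. The number of pairs is at most $33ck=O(k)$. So both the W[1]-hardness and the ETH lower bound of \gt{} carry over.
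\end{proof}

\section{Proof of Lemma~\ref{lem:emitter}: constructing the emitter}\label{sec:emitter}

\subsection{Vertices, edges and terminals}

The emitter has a right rail $a_0,\dots,a_{cn}$ and a left rail $b_0,\dots,b_{cn}$, both drawn downwards. Apart from these, its exits and its terminals, it has two vertices $p_t,q_t$ for each $t\in[n]$. For each $t\in[n]$, with $m=c(t-1)$, \emph{stage} $t$ has the following edges.
\begin{enumerate}
\item \textbf{Rail edges}: $(a_{i-1},a_i)$ for $m+1\leq i\leq m+c$, and $(b_{i-1},b_i)$ for $m+2\leq i\leq m+c$.
\item \textbf{Diamond edges}: $(b_m,p_t)$, $(b_m,q_t)$, $(p_t,b_{m+1})$ and $(q_t,b_{m+1})$.
\item \textbf{West edges}: $(a_m,p_t)$, $(p_t,q_t)$ and $(q_t,w_t)$.
\item \textbf{East edges}: $(b_i,a_i)$ and $(a_i,e_t)$ for $m+1\leq i\leq m+c$.
\end{enumerate}
Stacking the stages as drawn in Figure~\ref{fig:dag} gives a plane DAG in which the incoming edges are consecutive around every vertex.

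There are $c$ sources with an edge to $a_0$, and we call their paths \emph{$a$-paths}. One of them is the westbound path. The other $c-1$ are fillers whose sinks are attached to $a_{cn}$. There are also $c$ sources with an edge to $b_0$, for the \emph{$b$-paths}. Of these, $h$ are eastbound. The other $c-h$ are fillers whose sinks are attached to $b_{cn}$. Thus each path that leaves the emitter has to cross the other rail.

\subsection{For every $t\in[n]$, there is a routing that uses $w_t$ and $e_t$}

Let $m=c(t-1)$. Every path follows its rail until it leaves the emitter or reaches its sink. In each diamond, one $b$-path uses the $q$-vertex and the remaining ones, if any, use the $p$-vertex. The westbound path leaves along $a_m\to p_t\to q_t\to w_t$. The $j$-th eastbound path leaves along $b_{m+j}\to a_{m+j}\to e_t$.

The load of $p_t$ is $c$, and that of $q_t$ is $2$. Each $a_{m+j}$ lies on $c-1$ fillers and at most one eastbound path. Every other vertex lies only on $a$-paths or only on $b$-paths. This proves the first statement of Lemma~\ref{lem:emitter}.

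\subsection{The westbound path uses $w_t$ $\Rightarrow$ no path uses $e_{t'}$ with $t'<t$}

Fillers cannot leave the emitter, since they could not return. So no $b$-path uses a west exit, no $a$-path uses an east exit, and $w_t$ is the only west exit in use. We show by induction that for $0\leq i\leq c(t-1)$, all $a$-paths contain $a_i$ and all $b$-paths contain $b_i$. This is clear for $i=0$.

Suppose it holds for some $i<c(t-1)$. The $b$-paths cannot go to the saturated vertex $a_i$, and they use no west exit. So they all reach $b_{i+1}$ and saturate it. An $a$-path that does not continue to $a_{i+1}$ must go to a vertex $p_{t'}$ with $t'<t$. From there it has to reach the saturated vertex $b_{i+1}$ or the unused exit $w_{t'}$. Both are impossible, which completes the induction.

The $a$-paths therefore saturate all in-neighbors of $e_1,\dots,e_{t-1}$, so no eastbound path uses these exits. This proves the second statement of Lemma~\ref{lem:emitter}.\qed

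\appendix

\section{From vertex congestion to edge congestion and degree three}\label{app}

\begin{lemma}\label{lem:subcubic}
Given a nice instance on a digraph $G$, one can construct in polynomial time a planar digraph $G'$ of maximum degree three, with the same terminal pairs, such that the following are equivalent:
\begin{enumerate}
\item \VCR{} has a solution in $G$;
\item \VCR{} has a solution in $G'$;
\item \ECR{} has a solution in $G'$.
\end{enumerate}
If $G$ is acyclic, then so is $G'$.
\end{lemma}
\begin{proof}
Replace each non-terminal vertex $v$ by an edge $(v^-,v^+)$. Lead the incoming edges of $v$ to $v^-$ through a binary in-tree, and lead its outgoing edges from $v^+$ through a binary out-tree. The incoming edges are consecutive around $v$, so this preserves planarity. It also preserves acyclicity.

Paths between terminals in $G$ and in $G'$ correspond bijectively. A path contains $v$ if and only if its image contains the edge $(v^-,v^+)$. A path that contains any vertex of the replacement of $v$ also contains this edge. Each terminal lies only on its own path. Hence (1) implies (2), and (3) implies (1). Finally, (2) implies (3) because the load of an edge is at most the load of its tail.
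\end{proof}

\end{document}
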